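\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Self-similar curves in the plane]{A short classification of self-similar curves \\ under the curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53E10}


\begin{abstract}
We give a short, self-contained proof of Halldorsson's classification of the plane curves that move self-similarly under the curve shortening flow. We also show that his comet spiral is unique.
\end{abstract}

\maketitle

\section{Introduction}

Many plane curves keep their shape under the curve shortening flow (CSF). Lines stand still and circles contract. The Grim Reaper translates and the yin-yang spiral rotates; see \cite{mull} and \cite{alt}. The closed curves that contract homothetically were determined by Abresch and Langer \cite{al}, and the expanding ones were studied by Ishimura \cite{ish}. In \cite{hall}, Halldorsson allowed all combinations of these motions and showed that, apart from lines and circles, the following list is complete. Families are counted up to similarity.

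\begin{description}
\item[Translate] The Grim Reaper; Theorem \ref{all}.
\item[Expand] One parameter of convex graphs asymptotic to cones; Theorem \ref{exp}.
\item[Shrink] One parameter of curves, each closed or dense in an annulus; Theorem \ref{shr}.
\item[Rotate] One parameter of properly embedded two-armed spirals; Theorem \ref{rotexp}.
\item[Rotate and expand] Two parameters of such spirals; Theorem \ref{rotexp}.
\item[Rotate and shrink] Two parameters of curves with one end wrapping around a circle, and the other doing likewise or spiralling to infinity; Theorem \ref{rotshr}.
\end{description}

The proof in \cite{hall} analyses each case separately, in more than twenty lemmas. It uses Barbalat's lemma, the Poincar\'e--Bendixson theorem, Dulac's criterion and a count of intersections between trajectories, and it quotes results on translating, shrinking and expanding curves. Altschuler, Altschuler, Angenent and Wu \cite{zoo} later studied self-similar curves in $\mathbf R^n$. They control bounded ends by a Lyapunov function, and unbounded ends by cutting them into arcs of low curvature and arcs close to small Grim Reapers.

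Here we read the classification off two short lemmas about a single end, each covering shrinking and expanding motions at once. Lemma \ref{far} describes every end that goes to infinity, using only the signs of two derivatives. Lemma \ref{near} shows that any other end of a rotating curve wraps around a circle. We quote no result about the flow. Two additional sentences prove that the comet spiral, of which \cite{hall} provides at least one, is unique.

Several ingredients are borrowed. The reduction to a planar system and the loop argument in Lemma \ref{emb} are from \cite{hall}. The function $V$ below is the planar form of the Lyapunov function of \cite{zoo}, where it is also shown that bounded ends converge to circles and that a rotating shrinker has at most one unbounded end. The shooting in Lemma \ref{comet} is an elementary counterpart of the isolating block used there. Lemma \ref{angle} is the theorem of Abresch and Langer, and we prove it with the change of variable of Andrews \cite{and}; see also \cite{lw}.

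Section \ref{ends} derives the equations and proves the two lemmas. Sections \ref{first}--\ref{last} apply them to the four kinds of motion. Pictures of the curves can be found in \cite{hall}.

\section{All solutions and their ends}
\label{ends}

Let $X:\mathbf R\to\mathbf C$ be parametrized by arc length $s$, with tangent $T=e^{i\theta}$, normal $N=iT$ and curvature $k=\theta'$. Away from the origin we write $X=re^{i\phi}$. A self-similar motion of $X$ has the form $G(t)X+H(t)$, where $G=ge^{if}$, $g>0$, $G(0)=1$ and $H(0)=0$. The moving curve has normal $GN/g$ and curvature $k/g$. Its normal velocity therefore equals its curvature, as the CSF requires, exactly when
\begin{equation}
\label{motion}
\langle \bar G(\dot GX+\dot H),N\rangle=k .
\end{equation}
With $c=B+iA=\dot G(0)$ and $C=\dot H(0)$, this reads at $t=0$
\begin{equation}
\label{general}
\langle cX+C,N\rangle=k .
\end{equation}

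\begin{thm}
\label{all}
For all $c$ and $C$, each initial point and direction determine a unique solution of \eqref{general}, defined on all of $\mathbf R$. If $c=0$, it is a line or a Grim Reaper, and it translates with velocity $C$ under the CSF. If $c\neq0$, it rotates and dilates about the point $-C/c$, with angle and scale
\begin{equation}
\label{fg}
f(t)=\begin{cases}\frac{A}{2B}\log(1+2Bt)&\text{if }B\neq0,\\ At&\text{if }B=0,\end{cases}
\qquad g(t)=\sqrt{1+2Bt}.
\end{equation}
\end{thm}

\begin{proof}
Equation \eqref{general} is the system $X'=e^{i\theta}$, $\theta'=\langle cX+C,ie^{i\theta}\rangle$. Since $|X'|=1$, its solutions cannot blow up. If $c\ne0$, move the origin so that $C=0$. The functions \eqref{fg} satisfy $\bar G\dot G=g\dot g+ig^2\dot f=c$, so \eqref{motion} holds with $H=0$.

If $c=0$, then \eqref{motion} holds with $G=1$ and $H=Ct$. For $C=0$ we get lines. Otherwise rotate and scale so that $C=i$, which gives $\theta'=\cos\theta$. Either $X$ is a vertical line or, suitably oriented, it has $\theta$ increasing from $-\frac\pi2$ to $\frac\pi2$. Then $dX/d\theta=1+i\tan\theta$, so $X$ is a translate of the Grim Reaper $\theta-i\log\cos\theta$.
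\end{proof}

It remains to describe, for $c\neq0$, the solutions of
\begin{equation}
\label{eq}
k=\langle cX,N\rangle=A\langle X,T\rangle+B\langle X,N\rangle .
\end{equation}
We identify curves that differ by a rotation about the origin or by a reparametrization. Write the position and the velocity in the frame of the curve:
\begin{equation}
\label{frame}
X=(\tau+i\nu)T,\qquad cX=(v+ik)T .
\end{equation}
Differentiating gives
\begin{gather}
\label{taunu}
\tau'=1+k\nu,\qquad \nu'=-k\tau,\qquad\text{where } k=A\tau+B\nu,\\
\label{vk}
v'=B+k^2,\qquad k'=A-kv .
\end{gather}
Either pair, $(\tau,\nu)$ or $(v,k)$, can be prescribed freely at one point and then determines the curve. Note that $v^2+k^2=|c|^2r^2$, $(r^2)'=2\tau$ and $\phi'=-\nu/r^2$. It follows from \eqref{taunu} that
\begin{equation}
\label{V}
V=\nu e^{Br^2/2}\qquad\text{satisfies}\qquad V'=-A\tau^2e^{Br^2/2}.
\end{equation}

Reflecting the curve changes the sign of $A$, and dilating it by $\lambda$ replaces $c$ by $c/\lambda^2$. Reversing its direction preserves \eqref{eq} and changes the signs of $\tau,\nu,v,k$. Any end can thus be regarded as the end $s\to+\infty$, and \emph{all limits along an end refer to this orientation}. We say that an end \emph{escapes} if $r\to\infty$. Its \emph{growing direction} is $rT/X=e^{i(\theta-\phi)}$, the direction of the tangent relative to the position.

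\begin{lem}
\label{far}
Let $\sigma=1$ if $B\geq0$ and $\sigma=-1$ if $B<0$. Along an escaping end,
\[
k\to0,\qquad \sigma v\to+\infty,\qquad \frac{rT}{X}\to\frac{\sigma c}{|c|}.
\]
If $A\neq0$, then $\sigma A\phi\to+\infty$ and $\sigma A\theta\to+\infty$, so the end circles the origin infinitely often and has infinite total curvature.
\end{lem}

\begin{proof}
We have $v'=B+|c|^2r^2-v^2$. Given $M$, for large $s$ we therefore have $v'\geq1$ whenever $|v|\leq M$, so $v$ eventually leaves $[-M,M]$ for good. Hence $v\to+\infty$ or $v\to-\infty$.

Fix $\varepsilon>0$ and consider large $s$ with $|k|\geq\varepsilon$. There $|k|'=\pm A-v|k|$. If $v\to+\infty$, this is at most $-1$, so eventually $|k|\leq\varepsilon$. If $v\to-\infty$, it is at least $1$. A single such $s$ would then force $|k|\to\infty$ and $v'\to+\infty$, which is absurd. In both cases $k\to0$. Since $v'\geq0$ when $B\ge0$, and $v'\to B<0$ otherwise, we get $\sigma v\to+\infty$. By \eqref{frame},
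\[
e^{i(\theta-\phi)}=\frac{c}{|c|}\,\frac{|v+ik|}{v+ik}\to\frac{\sigma c}{|c|}.
\]
So $\theta-\phi$ converges and $r\phi'=\sin(\theta-\phi)\to\sigma A/|c|$. As $r\leq r(0)+s$, the last claim follows from the divergence of $\int^\infty ds/s$.
\end{proof}

When $B<0$ we put $\beta=\sqrt{-B}$. The circle of radius $1/\beta$ about the origin then solves \eqref{eq} and corresponds to the rest points $(\tau,\nu)=(0,\pm1/\beta)$.

\begin{lem}
\label{near}
Let $A>0$ and suppose that an end does not escape. Then $B<0$. Moreover, unless $X$ is the circle, the end wraps counterclockwise around the circle, in the sense that $r\to1/\beta$, $\phi'\to\beta$ and $k\to\beta$.
\end{lem}

\begin{proof}
The path $P=(\tau,\nu)$ has a limit point $P_*=\lim P(s_n)$ with $s_n\to\infty$. Since $V$ is monotone, $V(P(s))\to V(P_*)$. The solution of \eqref{taunu} starting at $P_*$ is the limit of the solutions $P(s_n+\cdot\,)$, so $V$ is constant along it. By \eqref{V} it has $\tau\equiv0$, and hence $0=\tau'=1+B\nu^2$. Thus $B<0$, and $(0,\pm1/\beta)$ are the only possible limit points. Being continuous, $P$ converges to one of them.

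The point $(0,1/\beta)$ is the unique global maximum of $V=\nu e^{-\beta^2(\tau^2+\nu^2)/2}$. As $V$ is nonincreasing, only the constant solution converges to it. Every other solution therefore converges to $(0,-1/\beta)$, which gives the three limits.
\end{proof}

\section{Curves that rotate and expand}
\label{first}

For $A\neq0$ and $B\geq0$, the solutions of \eqref{eq} are as follows.

\begin{thm}
\label{rotexp}
Every curve is properly embedded. It has a single point nearest the origin, and $r$ increases strictly to infinity along both arms issuing from that point. Each arm circles the origin infinitely often and has infinite total curvature. Along it, the curvature tends to $0$ and the growing direction tends to that of $B+iA$.

For every $d\in[0,\infty)$ there is exactly one curve at distance $d$ from the origin.

Under the CSF the curves move for all $t\geq0$ according to \eqref{fg}. They rotate with constant angular speed $A$ if $B=0$, and they rotate and expand if $B>0$.
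\end{thm}

The next two lemmas need only $B\geq0$ and $c\ne0$.

\begin{lem}
\label{arms}
Both ends escape, and $r^2$ has exactly one critical point, its minimum. Each $d\geq0$ is the minimum of $r$ for exactly one curve, the one with $X(0)=id$ and $T(0)=1$.
\end{lem}

\begin{proof}
The ends escape by Lemma \ref{near} and reflection if $A\neq0$, and because $v'\geq B>0$ if $A=0$. So $r$ has a minimum. At any zero of $\tau=\frac12(r^2)'$ we have $\tau'=1+B\nu^2>0$, so there is only one zero. There $X\perp T$, and a rotation and a choice of direction give the stated initial values. Conversely, these values give $\tau(0)=0$.
\end{proof}

\begin{lem}
\label{emb}
The curve is injective.
\end{lem}

\begin{proof}
Otherwise it contains a simple loop, which we orient counterclockwise. The loop has at most one corner, so $\int k\,ds\geq\pi$ over it by the theorem of turning tangents. But the vector field $z\mapsto cz$ has divergence $2B$ and $N$ points inwards, so
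\[
\int k\,ds=\int\langle cX,N\rangle\,ds=-2B\cdot(\text{enclosed area})\leq0 .\qedhere
\]
\end{proof}

These two lemmas and Lemma \ref{far} prove Theorem \ref{rotexp}.

\section{Curves that rotate and shrink}

For $A\neq0$ and $B<0$, the solutions of \eqref{eq} other than the circle of radius $1/\beta$ are as follows. Wrapping around this circle is understood to be counterclockwise if $A>0$ and clockwise if $A<0$.

\begin{thm}
\label{rotshr}
Every curve is of one of two types.

1) Both ends wrap around the circle. Such a curve has exactly one inflection point. For every $d\in[0,\infty)$ there is exactly one curve whose inflection point is at distance $d$ from the origin.

2) The curvature never vanishes, one end wraps around the circle, and the other escapes. The escaping end circles the origin infinitely often and has infinite total curvature. Along it, the curvature tends to $0$ and the growing direction tends to that of $-B-iA$. There is exactly one such curve, the comet spiral.

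Under the CSF the curves rotate and shrink according to \eqref{fg} and become singular at time $t=-\frac1{2B}$. Those of type 1 are bounded and vanish into the origin.
\end{thm}

After a reflection we may take $A>0$. By Lemma \ref{near}, each end escapes or wraps. The sign of the curvature decides which.

\begin{lem}
\label{sign}
The curvature has at most one zero. If the end $s\to+\infty$ escapes, then $k<0$ on the whole curve.
\end{lem}

\begin{proof}
At a zero of $k$ we have $k'=A>0$. So $k(s_0)\geq0$ implies $k>0$ on $(s_0,\infty)$. If in addition the end escapes, then $v\to-\infty$ by Lemma \ref{far}, and $k'=A-kv\geq A$ for large $s$. This contradicts $k\to0$.
\end{proof}

By reversal, $k>0$ on the whole curve if the end $s\to-\infty$ escapes. So at most one end escapes, and in that case Lemma \ref{far} gives the description of type 2. If both ends wrap, then $k\to\pm\beta$ as $s\to\pm\infty$, so $k$ has a zero. The curves of type 1 are therefore precisely those with initial values $(v,k)=(v_0,0)$. Reversal changes the sign of $v_0$, so they are parametrized by $d=|v_0|/|c|$.

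\begin{lem}
\label{comet}
Exactly one curve has an escaping end.
\end{lem}

\begin{proof}
Consider the half-strip $S=\{v<-A/\beta,\ -\beta\leq k\leq0\}$, which contains no rest point of \eqref{vk}. In it $v'=k^2-\beta^2\leq0$. So a solution can leave $S$ only through $k=0$, where $k'=A>0$, or through $k=-\beta$, where $k'=A+\beta v<0$. Take initial values on a segment $\{v_0\}\times[-\beta,0]$ in $S$. Both crossings are transversal, so the initial values that exit through the two sides form disjoint relatively open sets. Each contains an endpoint of the segment. By connectedness some solution never leaves $S$. Its curvature does not tend to $\beta$, so it escapes.

By Lemmas \ref{far} and \ref{sign}, an escaping end eventually lies inside $S$, where it is a graph $k(v)$ with $k\to0$ as $v\to-\infty$ and
\[
\frac{dk}{dv}=F(v,k)=\frac{A-kv}{k^2-\beta^2},\qquad
\frac{\partial F}{\partial k}=\frac{(v+A/\beta)(k^2+\beta^2)-(A/\beta)(k+\beta)^2}{(k^2-\beta^2)^2}<0 .
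\]
For two such graphs, $(k_1-k_2)^2$ is thus nonincreasing in $v$ and tends to $0$ as $v\to-\infty$, so it vanishes identically.
\end{proof}

At time $t$ the curvature is $k/g(t)$, and $g(t)\to0$ as $t\to-\frac1{2B}$. This completes the proof of Theorem \ref{rotshr}.

\section{Curves that only shrink}

For $A=0$ and $B<0$, the solutions of \eqref{eq} other than the lines through the origin are as follows.

\begin{thm}
\label{shr}
Every curve lies in an annulus $r_-\leq r\leq r_+$ and is made of congruent excursions between the two boundary circles. Suitably oriented, it has positive curvature, which is an increasing function of $r$. The radii satisfy
\[
r_-e^{Br_-^2/2}=r_+e^{Br_+^2/2}.
\]
Each $r_-\in(0,1/\beta]$ occurs for exactly one curve, and so does each $r_+\in[1/\beta,\infty)$. Every curve is of one of two types.

1) It is closed. Besides the circle, there is exactly one closed curve for each pair of coprime positive integers $p,q$ with $\frac12<\frac pq<\frac{\sqrt2}2$, and there are no others. This curve has rotation number $p$ and touches each boundary circle $q$ times.

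2) It is dense in its annulus.

Under the CSF the curves shrink by the factor $\sqrt{1+2Bt}$ and vanish into the origin at time $t=-\frac1{2B}$.
\end{thm}

Scale so that $B=-1$. Then $k=-\nu$ and $r^2=v^2+k^2$, and by \eqref{V} the quantity $\varepsilon=ke^{-r^2/2}$ is constant. The value $\varepsilon=0$ gives the lines, so we orient the curve to have $\varepsilon>0$. Then $k=\varepsilon e^{r^2/2}$ is positive and increases with $r$, and
\begin{equation}
\label{oval}
v^2=2\log(k/\varepsilon)-k^2 .
\end{equation}
The right side is concave in $k$, with its maximum at $k=1$. Hence $\varepsilon\leq e^{-1/2}$, and equality gives the unit circle.

For each smaller $\varepsilon$, Equation \eqref{oval} defines an oval without rest points, which is thus a periodic orbit of \eqref{vk}. During one period $L$, the curvature goes once back and forth between the two roots $k_-<1<k_+$ of $ke^{-k^2/2}=\varepsilon$. At these values $v=0$, so $r_\pm=k_\pm$. As $\varepsilon$ decreases from $e^{-1/2}$ to $0$, the root $k_-$ decreases from $1$ to $0$ and $k_+$ increases from $1$ to $\infty$.

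Let $\Theta=\int_0^Lk\,ds$. By \eqref{frame}, $X(s+L)=e^{i\Theta}X(s)$. If $\Theta/2\pi=p/q$ in lowest terms, the curve closes after $q$ excursions and has rotation number $p$. If $\Theta/2\pi$ is irrational, the points $X(s+nL)$ are dense in the circle of radius $r(s)$, so the curve is dense in the annulus. The theorem now follows from the next lemma.

\begin{lem}
\label{angle}
As $k_+/k_-$ increases from $1$ to $\infty$, the angle $\Theta$ decreases continuously and strictly from $\sqrt2\pi$ to $\pi$.
\end{lem}

\begin{proof}
Use $\theta$ as the parameter, so that $k_\theta=-v$ and $k_{\theta\theta}=1/k-k$. As $k_\pm\to1$, the period $\Theta$ tends to that of the linearization at $k=1$, which is $2\pi/\sqrt2$.

The variable $w=k^{4/3}/(k_+^{4/3}-k_-^{4/3})$ ranges over an interval $[a,a+1]$, and $a$ decreases from $\infty$ to $0$ as $k_+/k_-$ increases. Equation \eqref{oval} becomes
\[
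w_\theta^2=\tfrac{16}9Q(a,w),\qquad Q(a,w)=w^{1/2}\ell_a(\log w)-w^2,
\]
with $\ell_a$ an affine function. Since $Q$ vanishes at $w=a$ and $w=a+1$, the graph of $\ell_a(u)$ is the chord of $e^{3u/2}$ over $[\log a,\log(a+1)]$. We have
\[
\Theta=\frac32\int_0^1\frac{dz}{\sqrt{Q(a,a+z)}} .
\]
The derivative of $Q(a,a+z)$ in $a$ is $R=\partial_aQ+\partial_wQ$, which also vanishes at $w=a$ and $w=a+1$. In terms of $u=\log w$,
\[
w^{-1/2}R=\partial_a\ell_a(u)+e^{-u}\bigl(\tfrac12\ell_a(u)+\ell_a'\bigr)-2e^{u/2}.
\]
The first term is affine in $u$, so the second derivative of this expression in $u$ is $\frac12e^{-u}(\ell_a(u)-e^{3u/2})$. This is positive between the endpoints, and hence $R<0$ there. So the integrand increases strictly with $a$, and so does $\Theta$.

The monotonicity also lets us apply dominated convergence, which shows that $\Theta$ is continuous. As $a\to0$, the slope of $\ell_a$ tends to $0$ and $\ell_a(0)\to1$. Therefore, with $x=z^{3/4}$,
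\[
\Theta\to\frac32\int_0^1\frac{dz}{\sqrt{z^{1/2}-z^2}}=2\int_0^1\frac{dx}{\sqrt{1-x^2}}=\pi .\qedhere
\]
\end{proof}

\section{Curves that only expand}
\label{last}

For $A=0$ and $B>0$, the solutions of \eqref{eq} are as follows.

\begin{thm}
\label{exp}
After a rotation, every curve is the graph of an even convex function on $\mathbf R$, and in particular is properly embedded. It is asymptotic to the boundary of a cone whose vertex is the origin.

For every $d\in[0,\infty)$ there is exactly one curve at distance $d$ from the origin.

Under the CSF the curves expand by the factor $\sqrt{1+2Bt}$ for all $t\geq0$.
\end{thm}

\begin{proof}
By Lemma \ref{arms}, the curves are parametrized by $d$, with $X(0)=id$ and $T(0)=1$, and both ends escape. The value $d=0$ gives the real axis, so let $d>0$. The curve $-\overline{X(-s)}$ solves the same initial value problem, so $X$ is symmetric about the imaginary axis.

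We have $k(0)=Bd$ and $v(0)=0$. By \eqref{vk}, $k$ is positive and $v$ is increasing. Thus $\theta$ increases, while $\phi'=-k/(Br^2)<0$. Take $\theta(0)=0$ and $\phi(0)=\frac\pi2$. For $s>0$, Equation \eqref{frame} gives $\phi-\theta=\arg(v+ik)\in(0,\frac\pi2)$. Hence $\theta$ increases to a limit $\theta_\infty\leq\phi(1)<\frac\pi2$, and $X$ is the graph of an even convex function on $\mathbf R$.

Finally, $k\to0$ by Lemma \ref{far}, and $k'=-kv$. For $s>0$, Equation \eqref{frame} therefore gives
\[
|BX-ve^{i\theta_\infty}|\leq k(s)+v(s)\int_s^\infty k\leq k(s)+\int_s^\infty vk=2k(s)\to0 .
\]
So this end is asymptotic to the ray from the origin at angle $\theta_\infty$, and the other end to its mirror image.
\end{proof}

\end{document}
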